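# Identifying Peer Effects in Networks with Unobserved Effort and Unknown Production Functions

Claude

*Autonomous unpublished manuscript*

## Abstract

Peers influence effort, but researchers observe grades. We show that, when a treatment is randomized across students, the peer effect on effort can be recovered without specifying how effort produces grades. Every student may have her own unknown monotone technology, the outcome may be a pass/fail mark, friends' efforts may enter production, and the network may depend on unobserved traits. With a continuous treatment, a closed-form estimator is $\sqrt n$-consistent and asymptotically normal under a distance-three condition. With a binary treatment, a rank estimator has the same properties on networks with mild expansion. For binary treatments we also give a necessary and sufficient network condition for consistent estimation, attain the rate $n^{-1/2+\epsilon}$ on networks of logarithmic depth, and prove that the $\sqrt n$ rate is impossible on a ring.

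## 1 Introduction

Whether an educational policy has a social multiplier depends on how strongly students respond to the effort of their friends. Effort is rarely measured, so this response must be inferred from an outcome such as the grade point average (GPA). Houndetoungan, Kouame and Vlassopoulos (2024), henceforth HKV, show how to do so when GPA is the sum of effort, a school effect and noise. They stress that their identification rests on this additive form. The choice of specification matters: their estimate moves from 0.856 to 0.480 in a Tobit version of the model. Moreover, grades are ordinal, and conclusions drawn from test scores can change when the scores are rescaled (Bond and Lang, 2013).

In this paper, we ask whether the peer effect on effort can be learned when the production function is unknown. We keep the effort game of HKV. We let each student's outcome be an arbitrary, student-specific, nondecreasing function of her own and her friends' efforts. In exchange, we require one randomized treatment, which may also affect a student's outcome and those of the students who name her as a friend directly. We observe one outcome per student, possibly in a single network.

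We obtain three main results. First, with a continuous treatment, the peer effect is a ratio of two observable moments and is estimable at rate $\sqrt n$ (Theorem 1). The network requirement is the presence of students at distance three, as in the additive model.

Second, the $\sqrt n$ rate remains attainable with a binary treatment (Theorem 2). An index observed through an unknown link is normally not point identified when all regressors are discrete. Here the equilibrium supplies the missing variation. The many small effects of distant students' treatments make the index behave like a continuous variable.

Third, we determine what a binary treatment requires of the network (Theorem 3). Consistent estimation is possible exactly when the distance that students can reach through chains of friendship diverges. In particular, no number of schools of bounded size is enough.

**Related Literature**

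Our game is that of Ballester, Calvó-Armengol and Zenou (2006). When actions are observed, Bramoullé, Djebbari and Fortin (2009) use indirect links to solve the reflection problem of Manski (1993). With latent effort or ability, HKV and Kuersteiner, Prucha and Zeng (2024) assume linear technologies. Fruehwirth (2013) allows a nonseparable technology and identifies spillovers in achievement, which combine preferences with production. We isolate the preference parameter.

The paper also relates to nonlinear spatial autoregressions. LeSage (2000) specifies the link and the error distribution, and Xu and Lee (2015) specify the transformation. Lei (2013) avoids parametric errors in binary panels by using time stationarity and smoothed maximum score. We know of no earlier $\sqrt n$ result for a latent network autoregression with unknown unit-specific links.

Like Leung (2022), Borusyak and Hull (2023) and Menzel (2025), we rely on a known assignment mechanism. Menzel recovers weighted averages of structural derivatives when the interacting outcomes are observed. Our Proposition 1 is a counterpart for latent actions.

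Finally, we borrow score weighting from Stoker (1986) and rank criteria from Han (1987) and Cavanagh and Sherman (1998). These methods use a continuous regressor; Bierens and Hartog (1988) describe the difficulty with discrete ones. The idea that many small jumps produce a smooth density is classical (Hartman and Wintner, 1942). Our ring bound is a zero-information argument in the manner of Chamberlain (1986).

Section 2 sets out the model. Section 3 presents identification and estimation. Section 4 gives an illustration, and Section 5 concludes. Proofs are in the Appendix.

## 2 The Structural Model

There are $n$ students in one or more schools. Friendships are directed and stay within schools. Let $G=[g_{ij}]$ be the row-normalized adjacency matrix, with zero diagonal and $i$-th row $g_i$. An isolated student has $g_i=0$. Let $d(i,j)$ be the length of the shortest directed path from $i$ to $j$. Write $N_i=\{j:d(i,j)\le1\}$, and let $\operatorname{depth}(i)$ be the largest finite value of $d(i,j)$.

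Student $i$ in school $s$ receives a treatment $x_i$ and chooses effort $e_i$ to maximize
$$(\beta_sx_i+\gamma_sg_ix+\varepsilon_i)e_i-\tfrac12e_i^2+\lambda e_i\,g_ie .$$
Her best response is
$$e_i=\lambda g_ie+\beta_sx_i+\gamma_sg_ix+\varepsilon_i. \tag{1}$$
The peer effect $\lambda$ is our target. The researcher observes $G$, $x$ and
$$y_i=f_i(e_{N_i},x_{N_i}). \tag{2}$$
The unknown function $f_i$ is measurable, takes values in $[0,1]$, and is nondecreasing in each effort. It need not be continuous, and nothing links the functions of different students. The range is a normalization, since any outcome can be passed through a bounded increasing map.

Let $\mathcal U$ collect everything fixed before the treatment: the network, the technologies and their shocks, school effects, other covariates and latent traits. All probabilities are conditional on $\mathcal U$. The letters $c$ and $C$ denote positive constants that do not depend on $n$. All primitives may change with $n$, so our results are uniform over the models that satisfy the assumptions with given constants.

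**Assumption 1.** *There are fixed $\Delta$ and $0<\lambda_-<\lambda_+<\rho<1$ such that:*

1. *Each student names, and is named by, at most $\Delta$ others.*
2. *The column sums of $(I-\rho G)^{-1}$ are at most $C$.*
3. *$\lambda$ lies in the known interval $\Lambda=[\lambda_-,\lambda_+]$, at distance at least $c$ from its ends.*
4. *$|\beta_s|,|\gamma_s|\le C$, and $\kappa_s=\lambda\beta_s+\gamma_s$ has the same sign in all schools, with $|\kappa_s|\ge c$.*

Condition 2 is the usual bound on any one student's influence (Lee, 2004). It follows from Condition 1 when friendships are mutual. Condition 4 is the familiar requirement that endogenous and contextual effects do not cancel.

**Assumption 2.** *Given $\mathcal U$, the variables $x_1,\dots,x_n,\varepsilon_1,\dots,\varepsilon_n$ are independent. The law of each $x_j$ is known, and $Ex_j^4\le C$. Each $\varepsilon_j$ has variance at most $C$ and an absolutely continuous density whose derivative has $L^1$ norm at most $C$.*

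The laws of the $\varepsilon_j$ are unknown and may differ, and their means are unrestricted. Correlated effects and sorting on unobservables are therefore allowed. We need only that preferences retain some idiosyncratic noise.

Define student $i$'s average marginal product of effort by
$$a_i=\frac{d}{du}Ef_i(e_{N_i}+u\mathbf 1_i,x_{N_i})\Big|_{u=0},$$
where $\mathbf 1_i$ is a coordinate vector. Lemma 1 shows that $a_i$ exists and that $0\le a_i\le C$. Our estimators use the outcomes of a set $V$ of students, chosen on the basis of the network.

**Assumption 3.** $n^{-1}\sum_{i\in V}a_i\ge c$.

Thus effort must matter for a positive share of students. We need not know which ones.

## 3 The Econometric Model and Identification Strategy

### 3.1 Reduced Form and Compensated Shocks

Put $L(\ell)=(I-\ell G)^{-1}$ and $L=L(\lambda)$. We suppress the school index. The unique equilibrium is
$$e=Dx+L\varepsilon,\qquad D=L(\beta I+\gamma G)=\frac\kappa\lambda L-\frac\gamma\lambda I .$$
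The standard approach multiplies outcomes on the left by $I-\lambda G$. This fails under (2), because it combines outcomes measured on different scales. We multiply on the right instead:
$$D(I-\lambda G)=\beta I+\gamma G. \tag{3}$$

To see what (3) says, consider the chain $i_1\to i_2\to i_3\to i_4$. Raise the treatment of $i_4$ by one unit and lower that of $i_3$ by $\lambda$ units. The efforts of $i_1$ and $i_2$ do not move, so neither does the outcome of $i_1$, whatever her technology. The peer effect is the rate of compensation that stops a shock from spreading.

### 3.2 Identification and Estimation with a Continuous Treatment

**Assumption 4.** *Each $x_j$ has an absolutely continuous density $\pi_j$, and its score $z_j=-\pi_j'(x_j)/\pi_j(x_j)$ satisfies $Ez_j^4\le C$.*

Define
$$A_i=\sum_{j:\,d(i,j)=3}z_j,\qquad B_i=\sum_{j:\,d(i,j)=3}\ \sum_kg_{kj}z_k,\qquad \psi_i(\ell)=A_i-\ell B_i .$$

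**Theorem 1.** *Let Assumptions 1–4 hold with $V=\{i:\operatorname{depth}(i)\ge3\}$. Then $E[y_i\psi_i(\lambda)]=0$ for every $i$, and $J_n=n^{-1}\sum_{i\in V}E[y_iB_i]$ satisfies $|J_n|\ge c$. Hence $\lambda$ is identified. The estimator*
$$\hat\lambda=\frac{\sum_{i\in V}y_iA_i}{\sum_{i\in V}y_iB_i}$$
*satisfies*
$$\sqrt n(\hat\lambda-\lambda)=\frac1{J_n\sqrt n}\sum_{i\in V}y_i\psi_i(\lambda)+o_p(1)=O_p(1). \tag{4}$$

Since friends' efforts enter (2) freely, the theorem separates strategic complementarity from spillovers in production.

The ratio also has a meaning when best responses are nonlinear, as they would be if students valued a nonlinear outcome directly.

**Proposition 1.** *Replace (1) by $e_k=b_k(e,x_k,\varepsilon_k)$, where $b_k$ depends on $e$ only through the efforts of $k$'s friends and is $C^1$ in $(e,x_k)$. Suppose that $\partial b_k/\partial e_j\ge0$, $\sum_j\partial b_k/\partial e_j\le\rho<1$ and $0<\partial b_k/\partial x_k\le C$. Suppose also that each $f_i$ is $C^1$ in efforts with bounded gradient, and that Assumptions 2 and 4 hold. Then there are random weights $\omega_{kj}\ge0$ on the links such that*
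$$\sum_iE[y_iA_i]=E\sum_{k,j}\omega_{kj}\lambda_{kj},\qquad\sum_iE[y_iB_i]=E\sum_{k,j}\omega_{kj},\qquad\lambda_{kj}=\frac{1}{g_{kj}}\,\frac{\partial b_k}{\partial e_j}\,\frac{\partial b_j/\partial x_j}{\partial b_k/\partial x_k}.$$

The estimand is thus a convex average of local peer effects, with each student's effort measured in units of her own treatment.

### 3.3 Identification and Estimation with a Discrete Treatment

A binary treatment cannot be lowered by $\lambda$ units, so a different argument is needed.

**Assumption 5.** *$|x_j|\le1$ and $\operatorname{Var}(x_j)\ge c$. Friends' efforts enter production through their mean: $y_i=f_i(e_i,g_ie,x_{N_i})$, with $f_i$ nondecreasing in its first two arguments.*

Treatments outside $N_i$ then affect $y_i$ only through the index $t_i(\lambda)$, where
$$t_i(\ell)=\sum_{j\notin N_i}L_{ij}(\ell)x_j .$$
The next condition makes this index nearly continuous.

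**Assumption 6.** *There are $\alpha>0$ and $q\in(1/2,1)$ with the following property. Let $i\in V$, and let $\mathcal S\ni i$ be a set of at most $n^\alpha$ students, all reachable from $i$ by paths within $\mathcal S$. Then the members of $\mathcal S$ name at least $c|\mathcal S|^q$ students outside $\mathcal S$.*

This is much weaker than being an expander. For schools with at least $2n^\alpha$ students, it holds on expanders, on three-dimensional tori, and on any network obtained from these by adding links. The exponent $\alpha$ may be arbitrarily small.

Let $K$ be a kernel whose Fourier transform is smooth, even, equal to one near zero and supported in $[-1,1]$. Put $h=n^{-\alpha/2}$ and $K_h(v)=K(v/h)/h$. Let $t_i^*(\ell)$ be the index computed from an independent redraw of the treatments, and let $E^*$ average over that redraw. Define
$$R_i(\ell)=E^*\int_{-\infty}^{t_i(\ell)-t_i^*(\ell)}K_h(v)\,dv,\qquad Q(\ell)=\frac1n\sum_{i\in V}y_i\big(R_i(\ell)-\tfrac12\big).$$
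So $R_i(\ell)$ is the smoothed rank of student $i$'s index in its own randomization distribution. It can be computed from the network and the design, and it involves no comparison between students.

**Theorem 2.** *Under Assumptions 1–3, 5 and 6, any maximizer $\hat\lambda$ of $|Q|$ over $\Lambda$ satisfies (4), with $\psi_i(\ell)=dR_i(\ell)/d\ell$ and $J_n=-EQ''(\lambda)$. Moreover, $|J_n|\ge c$ for large $n$.*

The treatment and the outcome may both be binary. The bandwidth serves only to smooth a known distribution, and no unknown function is estimated.

*Asymptotic variance.* The same formula serves both estimators. Let $\bar d$ denote distance when the directions of links are ignored. Choose $b_n\to\infty$ with $b_n=o(\log n)$, and put
$$\hat J=-\frac1n\sum_{i\in V}y_i\psi_i'(\hat\lambda),\qquad\hat\sigma^2=\frac1n\sum_{i,k\in V:\ \bar d(i,k)\le b_n}y_i\psi_i(\hat\lambda)\,y_k\psi_k(\hat\lambda).$$

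**Proposition 2.** *In the setting of Theorem 1 or 2, suppose that $\sigma_n^2=n^{-1}\operatorname{Var}\sum_{i\in V}y_i\psi_i(\lambda)$ is bounded away from zero. Then $\sqrt n\,\hat J(\hat\lambda-\lambda)/\hat\sigma\to_dN(0,1)$.*

Design-based variance estimators are often conservative. This one is consistent, because the moment condition holds student by student, up to a negligible error.

### 3.4 Which Networks Are Informative?

We now drop Assumption 6.

**Theorem 3.** *Fix a sequence of networks satisfying Conditions 1 and 2 of Assumption 1, sets $V$ with $|V|\ge cn$, and Bernoulli treatments with probabilities in $[c,1-c]$. Consider the models that satisfy Assumptions 1–3 and 5.*

*(i) An estimator of $\lambda$ that is consistent along every sequence of such models exists if and only if*
$$\#\{i\in V:\operatorname{depth}(i)\le M\}=o(n)\quad\text{for every fixed }M. \tag{5}$$

*(ii) If $\operatorname{depth}(i)\ge c\log n$ for all $i\in V$, then for every $\epsilon>0$ there is an estimator with error $O_p(n^{-1/2+\epsilon})$.*

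*(iii) Let the network be the directed ring, let $V$ contain all students, and let $\lambda_-<1/2$. There is a class of such models, with fixed constants, on which*
$$\liminf_{n\to\infty}\ \inf_{\hat\lambda}\ \sup P\big(\sqrt n\,|\hat\lambda-\lambda|\ge A\big)\ge\tfrac12\quad\text{for every }A>0 .$$

Part (ii) applies whenever the students in $V$ can each reach $n^\alpha$ others. By part (iii), its $\epsilon$ cannot in general be removed, and Theorem 2 is false without some condition such as Assumption 6.

## 4 An Analytical Illustration

Consider a large school made of disjoint chains $3\to2\to1\to0$. Let $\beta=1$ and $\gamma=0$, and let treatments be i.i.d. normal with mean zero. Suppose that outcomes depend on own effort only and that position $k$ has average marginal product $a_k$. Then
$$\operatorname{Cov}(y_k,x_j)=\operatorname{Var}(x_j)\,a_k\lambda^{k-j}\qquad(j\le k).$$
The instrument $G^2x$ is uncorrelated with $x$, $Gx$ and the isolation dummy. The instrumental variable estimator of HKV therefore converges to
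$$\lambda\,\frac{a_2+a_3}{a_1+a_2}.$$
As technologies vary, this limit can be any positive number.

A bias arises even with a common technology. Take the pass/fail outcome $y=1\{e>0\}$, with $\lambda=1/2$, $x\sim N(0,1/2)$ and $\varepsilon\sim N(1,1/2)$. Then $a_k$ is the density of $e_k$ at zero, so $(a_1,a_2,a_3)\approx(0.145,0.108,0.092)$ and the limit is about $0.40$. The estimator of Theorem 1 converges to $a_3\lambda^3/(a_3\lambda^2)=\lambda$.

## 5 Conclusion

With a randomized treatment, the peer effect on unobserved effort can be estimated at the parametric rate without a production function. So can each student's multiplier $\sum_jL_{ij}(\lambda)$ for a common preference shock. The results also bear on experimental design: small schools suffice when the treatment is continuous, whereas a binary treatment requires long chains of friendship.

We have assumed a known design, a correctly measured network of bounded degree and, except in Proposition 1, linear best responses with $\lambda>0$. Efficiency and finite-sample performance remain to be studied.

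## A Appendix: Proofs

Replacing $x$ by $-x$ leaves our estimators unchanged, so we assume $\kappa_s\ge c$. A dot denotes a derivative in $\ell$. Put $\bar t=1/(1-\lambda_+)$, which bounds the row sums of $L(\ell)$ on $\Lambda$. For $\ell\le\ell'$ in $\Lambda$ and $1\le d=d(i,j)<\infty$, the series $L(\ell)=\sum_k\ell^kG^k$ gives
$$(\lambda_-/\Delta)^d\le L_{ij}(\ell)\le\bar t\lambda_+^d,\qquad L_{ij}(\ell)=\ell\sum_kL_{ik}(\ell)g_{kj}, \tag{6}$$
$$\dot L_{ij}(\ell)\ge d\,L_{ij}(\ell),\qquad L_{ij}(\ell')\ge(\ell'/\ell)^dL_{ij}(\ell). \tag{7}$$

### A.1 Limit Theory for Discontinuous Outcomes

Fix $\rho_1\in(\lambda_+,\rho)$ and put $H_{ij}=L_{ij}(\rho_1)+(4\Delta)^{-\bar d(i,j)}$. At most $(2\Delta)^r$ students lie at undirected distance $r$ from a given one. Hence $H$ has bounded row and column sums. The entries with $\bar d(i,j)>r$ contribute at most $C\theta^r$ to each sum, where $\theta=\max(\rho_1/\rho,1/2)$. It follows that
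$$\sum_k(HH')_{ik}\le C,\qquad\sum_{k:\,\bar d(i,k)>r}(HH')_{ik}\le C\theta^{r/2}. \tag{8}$$
Each derivative of $L_{ij}$ of fixed order is at most $CH_{ij}$ on $\Lambda$. For $k\in N_i$ we have $L_{kj}\le(\Delta/\lambda)L_{ij}$. So the coefficients of $x_j$ and $\varepsilon_j$ in $e_{N_i}$ are $O(H_{ij})$.

**Lemma 1.** *Write $N=N_i$, fix $x_N$, and let $Y(b)=f_i(b+L_{NN}\varepsilon_N,x_N)$. Then $EY(b)$ is $C^1$ with gradient bounded by $C$, and $E|Y(b)-Y(b')|\le C\|b-b'\|$.*

*Proof.* The inverse of $L_{NN}$ is a Schur complement in the diagonally dominant matrix $I-\lambda G$, so its entries are bounded. The density $p$ of $\varepsilon_N$ has $\|\nabla p\|_{L^1}\le C$, and
$$EY(b)=\int f_i(L_{NN}u,x_N)\,p(u-L_{NN}^{-1}b)\,du .$$
This proves the first claim. The second follows because monotonicity gives $|Y(b)-Y(b')|\le Y(b\vee b')-Y(b\wedge b')$. ∎

A superscript $(j)$ means that the $j$-th variable is replaced by an independent copy. Call functions $\phi_i(x)$ *regular* if $\|\phi_i\|_4\le C$ and $\|\phi_i-\phi_i^{(j)}\|_4\le CH_{ij}$.

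**Lemma 2.** *Let $w_i=y_i\phi_i-E[y_i\phi_i]$ with $\phi_i$ regular, and let $s_n^2=n^{-1}\operatorname{Var}\sum_iw_i$.*

*(a) $|\operatorname{Cov}(w_i,w_k)|\le C(HH')_{ik}$, and so $s_n\le C$.*

*(b) If $s_n\ge c$, then $\sum_iw_i/(s_n\sqrt n)\to_dN(0,1)$.*

*(c) $n^{-1}\sum_{\bar d(i,k)\le b_n}w_iw_k-s_n^2\to_p0$.*

*Proof.* (a) For functions $X,Y$ of independent variables, the Doob martingale decomposition gives
$$|\operatorname{Cov}(X,Y)|\le\sum_j\|X-X^{(j)}\|_2\,\|Y-Y^{(j)}\|_2. \tag{9}$$
If $N_i$ meets $N_k$, then $(HH')_{ik}\ge c$ and the claim is immediate. Otherwise, condition on $x$. Form $\tilde y_i$ from $y_i$ by redrawing $\varepsilon_{N_k}$, and form $\tilde y_k$ from $y_k$ by redrawing $\varepsilon_{N_i}$. By Lemma 1,
$$E\big[|y_i-\tilde y_i|\,\big|\,x\big]\le C\sum_{j\in N_k}H_{ij}\le C(HH')_{ik},$$
and likewise for $k$.

Given the shocks outside $N_i\cup N_k$, the variables $\tilde y_i$ and $\tilde y_k$ are independent. By Lemma 1, their conditional means are Lipschitz in $\varepsilon_j$ with constants $CH_{ij}$ and $CH_{kj}$. So (9) yields $|\operatorname{Cov}(y_i,y_k\mid x)|\le C(HH')_{ik}$.

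Lemma 1 also shows that $\bar y_i=E[y_i\mid x]$ is regular. Now
$$\operatorname{Cov}(w_i,w_k)=E[\phi_i\phi_k\operatorname{Cov}(y_i,y_k\mid x)]+\operatorname{Cov}(\phi_i\bar y_i,\phi_k\bar y_k).$$
Hölder's inequality and (9) bound the last term by $C(HH')_{ik}$.

(b) For $r\ge1$, define $y_i^r$ by setting $(x_j,\varepsilon_j)$ to its mean whenever $\bar d(i,j)>r$. Define $\phi_i^r$ by integrating out the same treatments. Let $w_i^r$ be the centered product. Lemma 1 gives $E|y_i-y_i^r|\le C\theta^r$, and regularity gives $\|\phi_i-\phi_i^r\|_4\le C\theta^r$. Hence $\|w_i-w_i^r\|_2\le C\theta^{r/4}$.

The proof of (a) applies unchanged when either variable, or both, is truncated in this way. Splitting pairs at distance $b$ and using (8),
$$n^{-1}\operatorname{Var}\sum_i(w_i-w_i^r)\le C(2\Delta)^b\theta^{r/2}+C\theta^{b/2}.$$
This tends to zero for $r=\lfloor\sqrt{\log n}\rfloor$ and $b=\lfloor\sqrt r\rfloor$.

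The $w_i^r$ have bounded fourth moments and dependency neighborhoods of size $m\le C(2\Delta)^{2r}=n^{o(1)}$. For such variables, if their sum has variance $v^2$, the Wasserstein distance from the standardized sum to $N(0,1)$ is at most $C(m^2n/v^3+m^{3/2}n^{1/2}/v^2)$ (Ross, 2011, Section 3.2). Here $v^2\ge cn$, so the bound vanishes.

(c) By (8), the expression has mean $o(1)$. Replace $w_i$ by $w_i^r$, with $r$ a sufficiently large multiple of $b_n$. The $L^1$ error is at most $C(2\Delta)^{b_n}\theta^{r/4}=o(1)$. The resulting average has variance at most $(2\Delta)^{Cb_n}/n=o(1)$. ∎

We record one consequence. If $|\phi_i|\le1$ and $\phi_i$ depends only on treatments within undirected distance $r$ of $i$, then $(4\Delta)^{-r}\phi_i$ is regular. Therefore
$$\operatorname{Var}\Big(n^{-1}\sum_iy_i\phi_i\Big)\le C(4\Delta)^{2r}/n. \tag{10}$$

### A.2 Proofs of Theorem 1 and Proposition 1

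Translations of a density with integrable gradient are differentiable in $L^1$. So for bounded measurable $\phi$ and any vector $v$,
$$\frac d{du}E\phi(x+uv,\varepsilon)\Big|_{u=0}=E[\phi(x,\varepsilon)\,v'z]. \tag{11}$$

*Theorem 1.* Let $d(i,j)=3$ and $v=(I-\lambda G)\mathbf 1_j$. By (3), $Dv=(\beta I+\gamma G)\mathbf 1_j$. Both $v$ and $Dv$ are supported on $j$ and the students who name $j$, and none of these belongs to $N_i$. Hence $y_i$ is unchanged when $x$ moves along $v$. By (11),
$$E[y_iz_j]=\lambda\sum_kg_{kj}E[y_iz_k].$$
Summing over $j$ proves the moment condition.

Next apply (11) with $v=\mathbf 1_j$. For $k\in N_i$ we have $D_{kj}=(\kappa/\lambda)L_{kj}\ge0$. Monotonicity and (6) then give $E[y_iz_j]\ge a_iD_{ij}\ge ca_i$. Assumption 3 yields $J_n\ge c$.

Finally, $A_i$ and $B_i$ are regular, and $\hat\lambda-\lambda=\sum y_i\psi_i(\lambda)/\sum y_iB_i$. Lemma 2(a) gives (4). ∎

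*Proposition 1.* The best-response map is a contraction, so the equilibrium is unique and $C^1$ in $x$. Let $W=\partial b/\partial e$. Then
$$D:=\partial e/\partial x=(I-W)^{-1}\operatorname{diag}(\partial b_k/\partial x_k)$$
is nonnegative and bounded. The identity $(I-W)^{-1}=I+(I-W)^{-1}W$ gives $D_{lj}=\sum_kD_{lk}g_{kj}\lambda_{kj}$ for $l\ne j$. Therefore, when $d(i,j)=3$,
$$\frac{\partial y_i}{\partial x_j}=\sum_k\frac{\partial y_i}{\partial x_k}\,g_{kj}\lambda_{kj}.$$
Apply (11) and take $\omega_{kj}=g_{kj}\sum_{i:\,d(i,j)=3}\partial y_i/\partial x_k\ge0$. ∎

### A.3 Proof of Theorem 2

**Lemma 3.** *Let Assumptions 1, 2 and 5 hold, and let $\operatorname{depth}(i)\ge M\ge1$. Then $E[y_i\mid x_j,\,j\notin N_i]=m_i(t_i(\lambda))$ for a nondecreasing function $m_i:\mathbb R\to[0,1]$. This function has $M$ continuous derivatives bounded by $C_M$, and $Em_i'(t_i(\lambda))\ge ca_i$.*

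*Proof.* For $j\ne i$ we have $(GL)_{ij}=L_{ij}/\lambda$. So $(e_i,g_ie)$ equals a function of $(x_{N_i},\varepsilon_i)$ plus
$$\Big(\frac\kappa\lambda t_i(\lambda)+\xi\Big)\Big(1,\frac1\lambda\Big),\qquad\xi=\sum_{j\ne i}L_{ij}\varepsilon_j .$$
Thus $m_i(v)=EF(\kappa v/\lambda+\xi)$ for a nondecreasing $F$ with values in $[0,1]$.

Choose one student at each distance $1,\dots,M$ from $i$. Their coefficients in $\xi$ are bounded below by (6). The density of $\xi$ is a convolution, and we may place one derivative on each of these $M$ factors. Its first $M$ derivatives therefore have $L^1$ norm at most $C_M$, which proves smoothness. Finally, raising $v$ raises $e_i$ at rate $\kappa/\lambda$ and does not lower $g_ie$. Hence $Em_i'(t_i(\lambda))\ge\kappa a_i/\lambda$. ∎

Assumption 6 implies that $\operatorname{depth}(i)\ge c\log n$ on $V$. So Lemma 3 applies with any fixed $M$ once $n$ is large. We often drop the index $i$. All bounds below are uniform over $i\in V$ and $\ell\in\Lambda$.

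**Step 1: The smoothed law of the index has bounded derivatives.** Let $C\le|\omega|\le1/h$, with $C$ large, and put $u=1/|\omega|$. Let $\mathcal S$ be the set of students reachable from $i$ along paths all of whose members $j$ have $L_{ij}(\ell)>u$. Then $|\mathcal S|\le\bar t/u\le n^\alpha$ for large $n$. By (6), $\mathcal S$ contains the ball around $i$ of some radius $r\ge\max(1,c\log|\omega|)$.

Let $n_k$ be the size of the ball of radius $k$. For $k<r$, Assumption 6 gives $n_{k+1}\ge n_k+cn_k^q$, and hence $n_{k+1}^{1-q}-n_k^{1-q}\ge c$. So $|\mathcal S|\ge cr^{1/(1-q)}$. Applying Assumption 6 to $\mathcal S$, its members name at least $c(\log|\omega|)^{q/(1-q)}$ outsiders.

Each such outsider $j$ lies outside $N_i$. By (6) and the definition of $\mathcal S$, it satisfies $\lambda_-/\Delta\le|\omega|L_{ij}(\ell)\le1$. Let $x_j^*$ be an independent copy of $x_j$. Since $\cos v\le1-v^2/3$ for $|v|\le2$,
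$$\big|Ee^{\mathrm i\omega L_{ij}(\ell)x_j}\big|^2=E\cos\big(\omega L_{ij}(\ell)(x_j-x_j^*)\big)\le1-c .$$

Now let $P$ be a product of a fixed number of $\ell$-derivatives of $t(\ell)$. It is a polynomial in $x$ of fixed degree, and its coefficients have bounded absolute sum. Each monomial involves a bounded number of treatments. Independence therefore gives
$$\big|E[Pe^{\mathrm i\omega t}]\big|\le C\exp\{-c(\log|\omega|)^{q/(1-q)}\}.$$
Because $q>1/2$, this decays faster than every power of $|\omega|$.

Put $p[P](v)=E[PK_h(v-t)]$. Its Fourier transform vanishes for $|\omega|>1/h$. By Fourier inversion, $p[P]$ and each of its derivatives in $v$ are uniformly bounded.

The kernel $K$ is a Schwartz function with integral one whose moments of positive order all vanish. So for any bounded $\phi$ with $M$ bounded derivatives, Taylor's formula gives
$$E[P\phi(t)]=\int\phi\,p[P]+O(h^M). \tag{12}$$
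Since $|t|\le\bar t$, the function $p[P]$ also tends to zero in $L^1$ outside $[-\bar t-1,\bar t+1]$.

**Step 2: Mean and slope of the score.** Write $p_0,p_1,p_2,p_*$ for $p[P]$ with $P=1,\dot t,\dot t^2,\ddot t$. In this step, primes denote derivatives in $v$. We have $R=\int_{-\infty}^tp_0$ and $\partial_\ell\,p[P]=p[\dot P]-p[P\dot t]'$. Hence
$$\psi=\dot t\,p_0(t)-p_1(t),\qquad\dot\psi=\ddot t\,p_0(t)-p_*(t)+\dot t^2p_0'(t)-2\dot t\,p_1'(t)+p_2'(t).$$
The next derivative is a finite sum of terms of the same kind. By Step 1, the functions $R,\psi,\dot\psi,\ddot\psi$ are bounded and regular.

Set $\ell=\lambda$ and choose $M$ with $h^M\le1/n$. Lemma 3 and (12) give
$$E[y_i\psi_i(\lambda)]=\int m_i(p_0p_1-p_1p_0)+O(1/n)=O(1/n). \tag{13}$$
In the same way, followed by an integration by parts,
$$E[y_i\dot\psi_i(\lambda)]=\int m_i\,(p_0p_2-p_1^2)'+O(1/n)=-\mathcal I_i+O(1/n),\qquad\mathcal I_i=\int m_i'\,(p_0p_2-p_1^2). \tag{14}$$

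**Step 3: Strict positivity.** Put $Q_i(\ell)=E[y_i(R_i(\ell)-\tfrac12)]$. We prove two claims.

(a) The quantities $\mathcal I_i$, $Q_i(\ell)$ and $Q_i(\lambda)-Q_i(\ell)$ are bounded below by $-o(1)$.

(b) Fix $\delta>0$. For large $n$, $\mathcal I_i\ge c_\delta$ whenever $a_i\ge\delta$. If also $|\ell-\lambda|\ge\delta$, then $Q_i(\lambda)-Q_i(\ell)\ge c_\delta$.

It suffices to examine a subsequence of an arbitrary sequence of triples $(n,i,\ell)$ with $n\to\infty$. By tightness we may assume that
$$(t(\lambda),\dot t(\lambda),t(\ell))\to_d(T,\dot T,S).$$
By the Arzelà–Ascoli theorem we may also assume that $m_i$, and $p_0,p_1,p_2$ at both $\lambda$ and $\ell$, converge in $C^1$ on compact sets. We write $m,p_0,p_1,p_2$ for the limits at $\lambda$.

By (12), $p_b$ is the density of the measure $E[\dot T^b;\,T\in dv]$. Both $T$ and $S$ have $C^1$ distribution functions, $F_T$ and $F_S$. These are the uniform limits of the smoothed distribution functions that define $R_i(\lambda)$ and $R_i(\ell)$. In case (b), $Em'(T)>0$, so there is an open interval $O$ on which $m'>0$ and $p_0>0$.

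We use the following fact.

*Rigidity. Let $(Y,Z)$ be a weak limit of $(\sum_{j\notin N_i}u_jx_j,\ \sum_{j\notin N_i}v_jx_j)$, where $u_j=L_{ij}(\ell')$ for some $\ell'\in\Lambda$. Suppose that the $v_j$ are bounded and that $v_j/u_j\to\infty$ as $d(i,j)\to\infty$, uniformly in $n$. Then $Z$ is not almost surely a Lipschitz function of $Y$ on $\{Y\in O'\}$, for any open interval $O'$ with $P(Y\in O')>0$.*

To prove this, suppose that it is, with Lipschitz constant $B$. Take a compact $O''\subset O'$ with $P(Y\in O'')>0$. By (6), we can fix a distance $r\ge2$ at which $v_j/u_j\ge B+1$ and $4u_j\le\operatorname{dist}(O'',\mathbb R\setminus O')$. Choose $j$ at that distance.

Along a further subsequence, $u_j\to u>0$, $v_j\to v$, and the limit can be written $(Y,Z)=(Y_0+uX,Z_0+vX)$. Here $X\in[-1,1]$ is nondegenerate and independent of $(Y_0,Z_0)$. Replace $X$ by an independent copy $X^*$ to obtain $(Y^*,Z^*)$, which has the same law. With positive probability, $Y\in O''$ and $X^*\ne X$. On that event $Y^*\in O'$, and $|Z-Z^*|=(v/u)|Y-Y^*|>B|Y-Y^*|$. This is a contradiction.

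*The slope.* We have
$$\mathcal I_i\to\int m'(v)\,p_0(v)^2\operatorname{Var}(\dot T\mid T=v)\,dv\ \ge0 .$$
Suppose that the limit is zero in case (b). Then $\dot T=(p_1/p_0)(T)$ almost surely on $\{T\in O\}$. This function is Lipschitz on a subinterval, which contradicts rigidity and (7).

*The criterion.* Let $U=F_T(T)$ and $\tilde U=F_S(S)$, both uniform on $[0,1]$. Then $Q_i(\ell)\to\operatorname{Cov}(m(T),\tilde U)$. This is also the limit of $\operatorname{Cov}(m(t(\lambda)),F_S(t(\ell)))$. It is nonnegative, because nondecreasing functions of independent variables are nonnegatively correlated (Harris, 1960).

Next, write $u=F_T(v)$. Using $E(U-u)_+=E(\tilde U-u)_+$,
$$Q_i(\lambda)-Q_i(\ell)\to E[m(T)(U-\tilde U)]=\int m'(v)\,E\big[(\tilde U-u)\big(1\{\tilde U>u\}-1\{U>u\}\big)\big]\,dv .$$
The integrand is nonnegative, which completes (a).

Suppose that this limit is zero in case (b). Then the two indicators agree almost surely for a countable dense set of $u\in F_T(O)$. Hence $\tilde U=U$ almost surely on $\{T\in O\}$. Since $P(\tilde U\in F_T(O))>0$, there is a point $s$ with $F_S(s)\in F_T(O)$ and $F_S'(s)>0$.

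After shrinking $O$, the map $F_S^{-1}\circ F_T$ is therefore a bi-Lipschitz bijection from $O$ to an open interval $\tilde O$. It carries $T$ to $S$ on $\{T\in O\}$. That event coincides almost surely with $\{S\in\tilde O\}$, because it is contained in it and has the same probability. So each of $S$ and $T$ is locally a Lipschitz function of the other. Take $Y$ to be the one with the smaller parameter. By (7), this contradicts rigidity, and (b) follows.

**Step 4: Conclusion.** Assumption 3 and the bound $a_i\le C$ imply that $a_i\ge c$ for at least $cn$ members of $V$. Step 3 and (14) then give, for large $n$,
$$J_n\ge c,\qquad EQ(\ell)\ge-o(1),\qquad EQ(\lambda)-\sup_{|\ell-\lambda|\ge\delta}EQ(\ell)\ge c_\delta .$$
The function $Q$ is Lipschitz, and $\operatorname{Var}Q(\ell)\le C/n$ by Lemma 2. So $\sup_\Lambda|Q-EQ|\to_p0$, and $\hat\lambda$ is consistent.

With probability tending to one, $Q'(\hat\lambda)=0$. Since $Q'''$ is bounded and $Q''(\lambda)=-J_n+o_p(1)$,
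$$0=Q'(\lambda)-(J_n+o_p(1))(\hat\lambda-\lambda).$$
By (13) and Lemma 2, $Q'(\lambda)=O_p(n^{-1/2})$. This proves (4). ∎

### A.4 Proof of Proposition 2

In both settings, $\psi_i(\lambda)$ is regular, $E[y_i\psi_i(\lambda)]=O(1/n)$, and $\hat J-J_n\to_p0$. Equation (4) and Lemma 2(b) give the result with $\sigma_n$ in place of $\hat\sigma$.

Moreover, $n^{-1}\sum_i(\psi_i(\hat\lambda)-\psi_i(\lambda))^2=O_p(1/n)$. By the Cauchy–Schwarz inequality, $\hat\sigma^2$ differs from the average in Lemma 2(c) by $O_p((2\Delta)^{b_n}n^{-1/2})=o_p(1)$. ∎

### A.5 Proof of Theorem 3

**Step 1: Sufficiency in (i).** Under (5), there is $k=k_n\to\infty$ such that all but $o(n)$ members of $V$ have depth at least $k$. Discard the others; Assumption 3 still holds. We may take $k\le c_0\log n$ with $c_0$ small.

In this proof, put $z_j=(x_j-Ex_j)/\operatorname{Var}(x_j)$. For each $i\in V$, choose $j(i)$ at distance $k$, and define
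$$\Gamma(\ell)=\frac1n\sum_{i\in V}\frac{y_i\,z_{j(i)}}{L_{i,j(i)}(\ell)} .$$
By Lemma 3, $E[y_iz_{j(i)}]$ is nonnegative and equals $L_{i,j(i)}(\lambda)\{Em_i'(t_i(\lambda))+O(\lambda_+^k)\}$. Hence (7) gives
$$E\Gamma(\ell)\ge c(\lambda/\ell)^k\quad(\ell\le\lambda),\qquad0\le E\Gamma(\ell)\le C(\lambda/\ell)^k\quad(\ell\ge\lambda).$$
By (6) and (10), $\operatorname{Var}\Gamma(\ell)\le C(4\Delta^2/\lambda_-)^{2k}/n\le Cn^{-1/2}$.

Let $\tilde\lambda$ be the largest multiple of $1/k$ in $\Lambda$ at which $|\Gamma|\ge1$, or $\lambda_-$ if there is none. Chebyshev's inequality and a union bound show that $|\tilde\lambda-\lambda|\le C/k$ with probability tending to one.

**Step 2: Part (ii).** Take $k=\lfloor c_0\log n\rfloor$ in Step 1. With probability tending to one, $\tilde\lambda$ is then one of a bounded number of grid points in $\Lambda_n=\{\ell:|\ell-\lambda|\le C/\log n\}$. It suffices to analyze the following procedure started from each such nonrandom point $\ell_0$.

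Fix a small $\delta>0$ and an integer $M>1/\delta$, and put $\eta=n^{-\delta}$. For $i\in V$, list the students reachable from $i$ in decreasing order of $L_{ij}(\ell_0)$. Every proper initial segment that contains $i$ names someone outside it. So by (6), each weight after that of $i$ is at least $\lambda_-/\Delta$ times its predecessor.

Let $j_1,\dots,j_M$ be the first $M$ students with weight at most $\eta$. They exist for small $\delta$, by (6) and the depth condition. Their weights are of exact order $\eta$, and $d(i,j_1)\ge3$ for large $n$. Let $\mathcal P$ consist of these students and those who name $j_1$. Then $\mathcal P$ is disjoint from $N_i$. By (6), its members have weight $O(\eta)$ and lie within undirected distance $\log(1/\eta)/\log(1/\lambda_+)+C$ of $i$.

Splitting the series for $\dot L$ after $C\log n$ terms gives $\dot L_{ij}\le C\log n\,L_{ij}+1/n$ on $\Lambda$. So these orders of magnitude hold throughout $\Lambda_n$. There, $v(\ell)=\sum_{j\in\mathcal P}L_{ij}(\ell)x_j$ satisfies $|v|\le C\eta$ and $|\dot v|\le C\eta\log n$.

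For this step, redefine
$$B_i=\sum_lg_{lj_1}z_l,\qquad A_i(\ell)=z_{j_1}+\sum_{b=2}^Mc_b(\ell)\,z_{j_1}\cdots z_{j_b},$$
where the $c_b(\ell)$ solve
$$E\big[(A_i(\ell)-\ell B_i)\,(v(\ell)/\eta)^p\big]=0,\qquad p=2,\dots,M. \tag{15}$$
These expectations involve only the known design. The system is triangular, because $E[z_{j_1}\cdots z_{j_b}v^p]=0$ for $p<b$. Its entries are bounded and have derivatives $O(\log n)$. Its diagonal entries $p!\prod_{b\le p}(L_{ij_b}(\ell)/\eta)$ are bounded below. Hence $c_b=O(1)$ and $\dot c_b=O(\log n)$ on $\Lambda_n$.

By (6), $A_i(\ell)-\lambda B_i$ is orthogonal to $1$ and to $v(\lambda)$. For $2\le p\le M$, equation (15) at $\lambda$ gives
$$E[(A_i(\ell)-\lambda B_i)v(\lambda)^p]=E[(A_i(\ell)-A_i(\lambda))v(\lambda)^p]=O(\eta^2|\ell-\lambda|\log n).$$
Expand $m_i$ to order $M$ around $t_i(\lambda)-v(\lambda)$, which is independent of $x_{\mathcal P}$. We obtain
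$$E[y_i(A_i(\ell)-\lambda B_i)]=O(\eta^2|\ell-\lambda|\log n+\eta^{M+1}),\qquad E[y_iB_i]\ge c\eta a_i-C\eta^2 .$$

Put $C_*=\log(4\Delta)/\log(1/\lambda_+)$ and $\zeta=n^{-1/2}\eta^{-C_*}$. For small $\delta$, $\zeta=o(\eta/\log n)$. By (10), $n^{-1}\sum y_iB_i\ge c\eta$ with probability tending to one. Let $Z(\ell)$ be the centered version of $n^{-1}\sum y_i(A_i(\ell)-\lambda B_i)$. Again by (10),
$$E\sup_{\Lambda_n}|Z|\le E|Z(\lambda)|+\int_{\Lambda_n}E|\dot Z|\le C\zeta .$$
Now iterate $\ell_{r+1}=\sum y_iA_i(\ell_r)/\sum y_iB_i$. While $\ell_r\in\Lambda_n$,
$$|\ell_{r+1}-\lambda|\le C\eta\log n\,|\ell_r-\lambda|+C\eta^M+O_p(\zeta/\eta).$$
So the first $M$ iterates remain in $\Lambda_n$ with probability tending to one, and $\ell_M-\lambda=O_p(n^{-1/2+(C_*+1)\delta})$. Since $\delta$ can be taken arbitrarily small, (ii) follows.

**Step 3: A family of models for the lower bounds.** Take $\beta=1$, $\gamma=0$ and a set $V_0\subseteq V$ with $|V_0|\ge cn$. Bounded row and column sums give a constant $\sigma>0$ with $\|L(\ell)\|_2\le1/\sigma$ on $\Lambda$. Draw
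$$\mu\sim N\big(0,(L'L)^{-1}-\sigma^2I\big),\qquad\varepsilon\mid\mu\sim N(\mu,\sigma^2I).$$
Draw thresholds $\tau_i$ independently of each other and of everything else, and include $(\mu,\tau)$ in $\mathcal U$. Set $y_i=0$ outside $V_0$, and
$$y_i=1\Big\{e_i-\sum_{j\in N_i}L_{ij}x_j>\tau_i\Big\}=1\{t_i(\lambda)+(L\varepsilon)_i>\tau_i\},\qquad i\in V_0 .$$

Given $\mathcal U$, Assumptions 1, 2 and 5 hold, and $(L\varepsilon)_i$ is normal with variance in $[\sigma^2,1]$. The Gaussian vector $L\mu$ has covariance at most $I$. So with probability tending to one, $\sum_{V_0}(L\mu)_i^2\le2|V_0|$, and at least half of $V_0$ has $|(L\mu)_i|\le2$. The thresholds below satisfy $P(|\tau_i|\le C)\ge0.9$. Hence, with probability tending to one, a third of $V_0$ has $a_i\ge c$, and Assumption 3 holds with a fixed constant.

It therefore suffices to prove lower bounds after averaging over $(\mu,\tau)$. Under this mixture, $L\varepsilon\sim N(0,I)$. The outcomes are then independent given $x$, with
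$$P(y_i=1\mid x)=E_\tau\Phi(t_i(\lambda)-\tau_i),\qquad i\in V_0. \tag{16}$$

**Step 4: Necessity in (i).** If (5) fails, then along a subsequence $V_0=\{i\in V:\operatorname{depth}(i)\le M\}$ has at least $cn$ members for some $M$. For $i\in V_0$, the index depends only on the subgraph reachable from $i$ and on the treatments in it. So only finitely many rational functions $\ell\mapsto t_i(\ell)$ arise as $n$, $i$ and $x$ vary. Call them $t^1,\dots,t^m$. Choose $\lambda_0$ in the interior of $\Lambda$ at which their values are distinct.

The functions $1$ and $\Phi(t^k(\lambda_0)-\tau)$, $k\le m$, are linearly independent in $\tau$, because distinct translates of the normal density are. So there are points $\tau^0,\dots,\tau^m$ at which their evaluation matrix is invertible. For $\ell$ near $\lambda_0$, the system
$$\sum_b\pi_b(\ell)=1,\qquad\sum_b\pi_b(\ell)\,\Phi(t^k(\ell)-\tau^b)=\frac1{m+1}\sum_b\Phi(t^k(\lambda_0)-\tau^b)\quad(k\le m)$$
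has a unique solution, which is positive by continuity.

When $\lambda=\ell$, let each threshold equal $\tau^b$ with probability $\pi_b(\ell)$. By (16), the law of $(x,y)$ is the same for all $\ell$ in an interval that does not depend on $n$. An estimator that is consistent along every sequence is uniformly consistent over models with fixed constants. It would then be consistent under each of these identical mixtures, which is impossible.

**Step 5: Part (iii).** Take $V_0=V$ and an interior point $\lambda_0<1/2$ of $\Lambda$. On the ring, $t_i(\ell)$ differs by an exponentially small amount from
$$T(\ell)=\sum_{k\ge2}\ell^kb_k,$$
where $b_k=x_{i+k}$ for $k<n$ and $b_k=0$ otherwise. Since $\lambda_0<1/2$, the map $b\mapsto T(\lambda_0)$ is continuous and injective on the compact space of binary sequences. Hence $\dot T(\lambda_0)$ is a continuous function of $T(\lambda_0)$ on a compact subset of $[0,1]$.

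In the first model, let $\lambda=\lambda_0$ and let thresholds have the standard normal density $\varphi$. Write $m(v)=E\Phi(v-\tau)$. For bounded $u$ with $Eu(\tau)=0$, write $m_u(v)=E[\Phi(v-\tau)u(\tau)]$.

The functions $m_u$ are dense in $C[0,1]$. Indeed, a signed measure $\nu$ that annihilates all of them makes $\int\Phi(v-\tau)\,\nu(dv)$ constant in $\tau$. Then $\nu*\varphi=0$, so $\nu=0$. Given $\epsilon>0$, we can therefore choose $u$ such that
$$\big|m'(T(\lambda_0))\,\dot T(\lambda_0)+m_u(T(\lambda_0))\big|\le\epsilon\quad\text{for every binary sequence }b .$$

In the second model, put $\delta=2A/\sqrt n$ and $\lambda=\lambda_0+\delta$. Give the thresholds the density $(1+\delta u)\varphi$, which lies between $0$ and $2\varphi$ for large $n$. Thus the constants in Step 3 do not depend on $A$ or $u$.

By Taylor's formula, the probabilities (16) in the two models differ by at most $\epsilon\delta+O(\delta^2)$. They are bounded away from zero and one. The Kullback–Leibler divergence between the two laws of $(x,y)$ is therefore at most $CA^2\epsilon^2+o(1)$.

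The two values of $\lambda$ are $2A/\sqrt n$ apart. By Pinsker's inequality, any estimator errs by at least $A/\sqrt n$ with probability at least $\tfrac12-CA\epsilon-o(1)$ in one of the two models. Let $\epsilon\to0$. ∎
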